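# Optimal weights and singular coefficients in the stochastic differential equations of non-relativistic QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fock space-valued stochastic differential equation that Güneysu, Matte and Møller associated with non-relativistic matter coupled to a quantized field. A random Weyl transformation turns it into a parabolic equation that can be solved path by path. This gives existence and uniqueness, spin included, as soon as the coefficients are suitably integrable along the driving semimartingale. No smoothness or reality condition is needed. We determine the optimal weighted $L^2$-conditions under which the solutions are continuous in the domain of the fiber Hamiltonian. We obtain the Feller and strong Markov properties and strong solutions for Kato class coefficients. A continuous stochastic flow exists for Coulomb potentials, but not for all Kato potentials.

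## 1 Introduction

In non-relativistic quantum electrodynamics (QED), finitely many quantum particles interact with a bosonic field. The Feynman–Kac formulas of this model contain an operator-valued functional of the particle path. Güneysu, Matte and Møller [GMM] identified this functional as the solution operator of a linear stochastic differential equation (SDE) in Fock space. Their main theorem provides unique solutions with values in the domain of the fiber Hamiltonian, for coupling functions that are smooth, bounded, real and sufficiently decaying. For bounded continuous potentials it also provides a stochastic flow with the Feller and strong Markov properties.

This article determines to what extent these assumptions are needed. Subsect. 1.1 states the results, and Subsect. 1.2 compares them with earlier work. Examples are given in App. A.

### 1.1 The equation and the main results

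Let $\mathfrak h=L^2(\mathcal M,\mu)$ be separable, with $\mu$ $\sigma$-finite. Let $\mathscr F$ be the bosonic Fock space over $\mathfrak h$, and put $\mathscr H=\mathbb C^L\otimes\mathscr F$. Fix measurable functions $\omega:\mathcal M\to(0,\infty)$ and $m:\mathcal M\to\mathbb R^\nu$, a vector $\xi\in\mathbb R^\nu$, and hermitian $L\times L$ matrices $\sigma_1,\dots,\sigma_S$. We write
$$A=d\Gamma(\omega),\quad P=d\Gamma(m),\quad p=\xi-P,\quad M=1+A+P^2,\quad \lambda=1+\omega+m^2 .$$
The domain $\hat{\mathcal D}$ of $M$ carries the norm $\|M\psi\|$. The coefficients of the SDE are
$$v(x)=p-\varphi(G_x),\qquad \hat H(x)=\tfrac12v(x)^2-\tfrac i2\varphi(q_x)+K(x),\qquad K(x)=A-\sigma\cdot\varphi(F_x)+V(x). \tag{1.1}$$
In applications $q=\operatorname{div}G$. We regard $\breve q=\frac12(q-im\cdot G)$, rather than $q$, as given. Our standing assumption is that
$$x\mapsto(G_x,\ \breve q_x,\ \omega^{-1/2}F_x,\ V(x))\in\mathfrak h^\nu\times\mathfrak h\times\mathfrak h^S\times\mathbb R$$
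is Borel measurable.

Let $I$ be $[0,\infty)$ or $[0,\mathcal T]$. Let $X=X_0+B+D$ be a continuous semimartingale on $I$, where $B$ is a $\nu$-dimensional Brownian motion and $D$ has variation process $|D|$. The SDE is
$$Y_t=\eta-\int_s^t\hat H(X_r)Y_r\,dr-i\int_s^tv(X_r)Y_r\cdot dX_r,\qquad s\le t\in I. \tag{1.2}$$
Weak solutions, in the analytic sense, are defined in Def. 2.1.

**Theorem 1.1 (Existence and uniqueness).** *Assume that a.s., for all $t\in I$,*
$$\int_0^t\big(\|G\|^2+\|\breve q\|+\|\omega^{-1/2}F\|^2+|V|\big)(X_r)\,dr+\int_0^t\|G_{X_r}\|\,d|D|_r<\infty. \tag{1.3}$$
*Then there are random bounded operators $\mathbb W_{s,t}$ on $\mathscr H$, $s\le t\in I$, with the following properties.*

1. *For every $\mathfrak F_s$-measurable $\eta:\Omega\to\mathscr H$, the process $\mathbb W_{s,\bullet}\eta$ is the unique weak solution of (1.2). If $I=[0,\infty)$, then $s$ may be a finite stopping time.*
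2. *Outside a single null set, $(s,t)\mapsto\mathbb W_{s,t}$ is strongly continuous, $\mathbb W_{s,s}=1$, and $\mathbb W_{r,t}=\mathbb W_{s,t}\mathbb W_{r,s}$ for all $r\le s\le t$. Moreover, for all $s\le t$ and $\psi\in\mathscr H$,*
$$\|\mathbb W_{s,t}\psi\|^2+2\int_s^t\langle\mathbb W_{s,r}\psi|K(X_r)\mathbb W_{s,r}\psi\rangle dr=\|\psi\|^2,\qquad \ln\|\mathbb W_{s,t}\|\le\int_s^t(\Lambda^2-V)(X_r)\,dr. \tag{1.4}$$
*Here $\Lambda(x)$ is the norm of the map $\mathbb C^L\ni z\mapsto\sum_l\sigma_lz\otimes\omega^{-1/2}F_{l,x}$.*

To obtain solutions in $\hat{\mathcal D}$ we use the weights
$$\rho_G=\frac{\lambda^2\ln(e+\omega)}{\omega},\qquad \rho_F=\frac{\lambda^2}{\omega(1+\omega)},$$
and the space $\mathfrak u=L^2(\lambda^2(1+\omega^{-1})\mu)$. Let $1_j$, $j\ge0$, be the indicator of $\{2^j\le1+\omega<2^{j+1}\}$, and let $\|\cdot\|_\rho$ be the norm of $L^2(\rho\mu)$. We write $f\in\mathcal B(\rho)$ if
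$$\sum_j\sup_{|x|\le r}\|1_jf_x\|_\rho^2<\infty\quad\text{for all }r>0 .$$
This holds if $|f_x|\le g$ for all $x$ and some $g\in L^2(\rho\mu)$. We also use the following condition on the drift: for every $T\in I$ there is a finite random $C_T$ with
$$|D|_{t+h}-|D|_t\le C_T\big(h\ln(e+1/h)\big)^{1/2},\qquad 0\le t<t+h\le T. \tag{1.5}$$
It holds for locally square-integrable drifts and for Brownian bridges.

**Theorem 1.2 (Solutions in $\hat{\mathcal D}$).** *Let $V(X_\bullet)$ be a.s. locally integrable on $I$. Assume one of the following.*

- (a) *$G\in\mathcal B(\rho_G)$, $\ \breve q,F\in\mathcal B(\rho_F)$, and (1.5) holds.*
- (a′) *$G$ is locally bounded in $\mathfrak u$, and $\breve q,F\in\mathcal B(\rho_F)$.*
- (b) *$G\in L^2(\rho_G\mu)$ and $F\in L^2(\lambda^{-1}\rho_G\mu)$ do not depend on $x$, $q=0$, and (1.5) holds.*

*Then $v(x)$ and $\hat H(x)$ are bounded from $\hat{\mathcal D}$ to $\mathscr H$. Outside a single null set, the $\mathbb W_{s,t}$ restrict to a strongly continuous family of bounded operators on $\hat{\mathcal D}$. For $\hat{\mathcal D}$-valued $\eta$, the process $\mathbb W_{s,\bullet}\eta$ has continuous paths in $\hat{\mathcal D}$ and solves (1.2) in $\mathscr H$.*

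Neither weight in (a) can be lowered, in any range of $\omega$ and $m$.

**Theorem 1.3 (Optimality).** *Regard $\rho_G$ and $\rho_F$ as functions of $(\omega,m)\in(0,\infty)\times\mathbb R^\nu$. Let $\rho_\bullet$ be one of them, and let $\rho$ be any positive function with $\inf\rho/\rho_\bullet=0$. Then there is a model with $I=[0,\infty)$, $X=B$, $L=S=\sigma_1=1$, $V=0$, and a function $g\in L^2(\rho\mu)$ with the following property. Put $f_x=e^{im\cdot x}g$ and*
$$(G,\breve q,F)=\begin{cases}((f,0,\dots,0),0,0)&\text{if }\rho_\bullet=\rho_G,\\ (0,f,0)\ \text{ or }\ (0,0,f)&\text{if }\rho_\bullet=\rho_F.\end{cases}$$
*Then either one of $v(x),\hat H(x)$ is not bounded from $\hat{\mathcal D}$ to $\mathscr H$, or there is a constant $\eta\in\hat{\mathcal D}$ for which (1.2) with $s=0$ has no solution with paths in $C(I,\hat{\mathcal D})$.*

The notation of the next theorem is explained in Subsect. 2.3.

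**Theorem 1.4 (Markov properties and flow).** *Let $X$ be a diffusion as in Hyp. 2.2. Let $\|G\|^2$, $\|\breve q\|$, $\|\omega^{-1/2}F\|^2$ and $|V|$ be locally in the Kato class. Then (1.3) holds for $t<\sup I$, and the following statements hold on $[0,\sup I)$.*

1. *For every $T$ there is a Borel map $\Psi_T:C([0,T],\mathbb R^\nu)\times\mathscr H\to C([0,T],\mathscr H)$, independent of the drift and of the stochastic basis, such that $\mathbb W_{s,s+\bullet}\eta=\Psi_T(X_{s+\bullet},\eta)$ a.s. whenever $s+T<\sup I$. In particular, $(X,Y)$ is a probabilistically strong solution.*
2. *$(X,Y)$ is a Markov process with the Feller property. It is strong Markov if $I=[0,\infty)$.*
3. *Assume also that $x\mapsto e^{-im\cdot x}G_x$ is locally Lipschitz, that $\breve q$ and $\omega^{-1/2}F$ are continuous, and that (2.7) and (2.9) hold. Then $(X,Y)$ has a continuous stochastic flow.*
4. *If, in (3), $V$ is continuous and (2.8) holds, then (2) and (3) hold on all of $I$.*

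*For $\nu\ge3$ there is a Kato potential $V$ for which no continuous flow exists, even if the drift and $G,q,F$ vanish.*

Condition (2.9) admits all continuous potentials and all many-body Coulomb potentials.

The proofs proceed in four steps.

*Step 1.* In Sect. 3 we construct an $\mathfrak h$-valued Ornstein–Uhlenbeck type process $U$ and a real phase $\theta$.

*Step 2.* In Sect. 4 we show that the unitary $e^{i\theta_t}e^{-ip\cdot X_t}e^{i\varphi(U_t)}$ removes all stochastic integrals from (1.2). What remains is a form perturbation of $y'=-Ay$. This proves Thm. 1.1.

*Step 3.* In Sect. 5 we solve the reduced equation in $\hat{\mathcal D}$ by a deterministic argument. Sect. 6 contains the matching counterexamples.

*Step 4.* In Sect. 7 we use the continuous dependence of the solution on $U$ and $\theta$ to prove Thm. 1.4.

### 1.2 Relation to earlier work

**Remark 1.5.** (1) In [GMM, Thm. 1.1], $G$ is $C^2$ and $F$ is Lipschitz with values in $\mathfrak h$. The functions $G,\partial G,F,m\cdot G$ are bounded and continuous with values in
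$$\mathfrak k=L^2\big([\omega^{-1}+(\omega+\tfrac12m^2)^2]\mu\big).$$
The coupling functions are real with respect to a conjugation, and the drift obeys moment bounds. Thms. 1.1 and 1.4 apply under these hypotheses. They remove the assumption that $V$ be bounded and continuous from the flow, Markov and strong solution statements.

(2) Suppose that $m$ is bounded on $\{\omega\le\varepsilon\}$ for some $\varepsilon>0$, as in all physical examples. Then $\mathfrak k\subset\mathfrak u$, and local boundedness in $\mathfrak u$ implies membership in $\mathcal B(\rho_G)\subset\mathcal B(\rho_F)$. So case (a′) contains [GMM, Thm. 1.1(1)]. For $m=0$, case (a) lowers the ultraviolet weight $\omega^2$ of [GMM] to $\omega\ln\omega$ for $G$ and to $1$ for $F$ and $q$.

Some restriction on $m$ near $\omega=0$ is necessary. Ex. 6.3 satisfies the hypotheses of [GMM] as stated, but has no $\hat{\mathcal D}$-valued solution.

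(3) The condition on $F$ in Thm. 1.1 cannot be relaxed for constant $F$ and $m=0$. If $L=S=\sigma_1=1$ and $G,q,V$ vanish, then $\|\mathbb W_{0,t}\|=\exp(t\|\omega^{-1/2}F\|^2)$ by [De].

(4) Matte [M1] studies the semigroup for Kato decomposable $V$, with $m=0$ and coupling functions as in [GMM]. In [M2] he proves Feynman–Kac formulas for real, locally square-integrable $G$ without spin. More ultraviolet singular linear couplings are treated for the Nelson model [MM], the polaron [HM] and the spin boson model [FH]. Those results lie outside our hypotheses, and they do not address (1.2) with minimal coupling and non-commuting $\sigma_l$.

(5) We do not prove new Feynman–Kac formulas. We also do not claim that the weight for $F$ in case (b) is optimal.

**Remark 1.6.** Several tools are borrowed. Removing noise by a random transformation goes back to Doss [Do] and Sussmann [Su], and subtracting an Ornstein–Uhlenbeck process is a standard device for stochastic PDE [DZ]. Up to a phase, $U$ is the process $U^+$ of [GMM], and the normal ordered formula of Lem. 6.1 is from there too. Logarithmic continuity criteria for Hilbert space-valued Ornstein–Uhlenbeck processes appear in [IMMTZ]. The use of Itô's formula on oscillatory time integrals follows [GHL, MM]. The Kato conditions are modeled on [BHL].

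## 2 Definitions and assumptions

### 2.1 Operators in Fock space

Scalar products are antilinear in the first argument. We set $\varphi(f)=a^\dagger(f)+a(f)$, $\mathscr W(u)=e^{i\varphi(u)}$ and $N=d\Gamma(1)$. The form domains of $A$ and $\omega$ are $\mathcal Q$ and $\mathcal Q(\omega)$, and a star on a space denotes its antidual. Put
$$\kappa=1+\omega^{-1},\qquad \|f\|_*=\|\kappa^{1/2}f\|,\qquad \chi_n=1_{\{\lambda\le n\}} .$$
Then $\|f\|_{\mathfrak u}=\|\lambda f\|_*$ and $\kappa\le\lambda/\omega\le\rho_F\le\rho_G\le\lambda^2\kappa$.

We use the following standard facts; see [Pa], [GMM, §2.1] and [M2, §2.1]. For a multiplication operator $\varpi$, positive in (2.1),
$$\|a(f)\psi\|\le\|\varpi^{-1/2}f\|\,\|d\Gamma(\varpi)^{1/2}\psi\|, \tag{2.1}$$
$$\|a^\#(f)\psi\|\le\|f\|_*\|(1+A)^{1/2}\psi\|,\qquad \|\varphi(f)\varphi(g)\psi\|\le c\|f\|_*\|g\|_*\|(1+A)\psi\|, \tag{2.2}$$
$$[d\Gamma(\varpi),a^\dagger(f)]=a^\dagger(\varpi f),\qquad [d\Gamma(\varpi),a(f)]=-a(\varpi f), \tag{2.3}$$
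$$\begin{aligned}\mathscr W(u+\delta)&=e^{-i\operatorname{Im}\langle u|\delta\rangle}\mathscr W(\delta)\mathscr W(u),\\ \mathscr W(u)^*\varphi(f)\mathscr W(u)&=\varphi(f)+2\operatorname{Im}\langle u|f\rangle,\\ \mathscr W(u)^*d\Gamma(\varpi)\mathscr W(u)&=d\Gamma(\varpi)+\varphi(i\varpi u)+\langle u|\varpi u\rangle .\end{aligned} \tag{2.4}$$
Here $a^\#$ is $a$ or $a^\dagger$. The bounds (2.2) also hold with $1$ and $N$ in place of $\omega$ and $A$.

If merely $\omega^{-1/2}f\in\mathfrak h$, then (2.1) defines $a(f):\mathcal Q\to\mathscr H$. Its adjoint is $a^\dagger(f):\mathscr H\to\mathcal Q^*$.

The map $(b\psi)(k)=\omega(k)^{1/2}a(k)\psi$ from $\mathcal Q$ to $\mathfrak h\otimes\mathscr H$ satisfies $\|b\psi\|=\|A^{1/2}\psi\|$. For $u\in\mathcal Q(\omega)$ it satisfies
$$b\,\mathscr W(u)\psi=\mathscr W(u)\big(b\psi+i\omega^{1/2}u\otimes\psi\big).$$
Hence $(u,\psi)\mapsto\mathscr W(u)\psi$ is continuous from $\mathcal Q(\omega)\times\mathcal Q$ to $\mathcal Q$, with
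$$\|A^{1/2}\mathscr W(u)\psi\|\le\|A^{1/2}\psi\|+\|\omega^{1/2}u\|\|\psi\| .$$
The last two formulas in (2.4) then hold as forms on $\mathcal Q$, for $\omega^{-1/2}f\in\mathfrak h$ and $\varpi=\omega$. Completing the square in $b\psi$ gives $K(x)\ge V(x)-\Lambda(x)^2$.

### 2.2 Generalized fiber Hamiltonians and weak solutions

Let $\mathcal K$ and $\mathcal K_0$ be the Hilbert spaces with norms $\|(1+N+A^{1/2}+P^2)\psi\|$ and $\|(1+N+A^{1/2})\psi\|$. The space
$$\mathscr T=\bigcup_n\operatorname{Ran}1_{\{d\Gamma(\lambda)\le n\}}$$
is dense in both of them and in $\hat{\mathcal D}$. By (2.3),
$$\hat H(x)=\tfrac12p^2-\varphi(G_x)\cdot p+\tfrac12\varphi(G_x)^2-i\varphi(\breve q_x+im\cdot G_x)+K(x). \tag{2.5}$$
Taking adjoints, we define $v(x)y$ and $\hat H(x)y$ in $\mathcal K^*$, for $y\in\mathcal Q$, by $\langle\psi|v(x)y\rangle=\langle v(x)\psi|y\rangle$ and
$$\langle\psi|\hat H(x)y\rangle=\big\langle\big(\tfrac12p^2-\varphi(G_x)\cdot p+\tfrac12\varphi(G_x)^2+i\varphi(\breve q_x)\big)\psi\big|y\big\rangle+\langle\psi|K(x)y\rangle. \tag{2.6}$$
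For a compact interval $J$, let $\mathcal X_J=C(J,\mathscr H)\cap L^2(J,\mathcal Q)$.

**Definition 2.1.** A *weak solution* is an adapted process whose paths belong to $\mathcal X_{[s,T]}$ for all $s\le T\in I$ and which satisfies (1.2) in $\mathcal K^*$.

Under (1.3) all integrals in (1.2) exist in $\mathcal K^*$, and it suffices to test the equation against $\mathscr T$. Every solution with paths in $C(I,\hat{\mathcal D})$ is a weak solution.

### 2.3 Assumptions on the driving process

The stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t),\mathbb P)$ satisfies the usual conditions. The rest of this subsection is used only in Thm. 1.4.

**Hypothesis 2.2.** Let $\beta$ be continuous on $[0,\sup I)\times\mathbb R^\nu$. For every $s<\sup I$ and every $\mathfrak F_s$-measurable initial value $z$, the equation $dX=dB+\beta(t,X)dt$ has a unique continuous solution $\Xi_{s,t}(z)$, $s\le t\in I$. Here $\Xi_{s,t}(x)$ is continuous in $(t,x)$. It is measurable with respect to the completed $\sigma$-field $\mathfrak F_{s,t}$ generated by the increments of $B$ on $[s,t]$.

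This is Parts (1) and (2) of [GMM, Hyp. 2.7]. The remaining parts, which [GMM] use for every starting time $s$, imply the following two conditions. For some $\wp\ge2$ with $\wp>\nu$,
$$\sup_{s\le t\le T}\mathbb E|\Xi_{s,t}(x)-\Xi_{s,t}(y)|^\wp\le c_{s,T}|x-y|^\wp,\qquad T\in I, \tag{2.7}$$
and
$$\int_s^T\sup_{|x|\le r}|\beta(t,\Xi_{s,t}(x))|\,dt<\infty\quad\text{a.s.},\qquad T\in I,\ r>0. \tag{2.8}$$

A *continuous stochastic flow* is a family of random maps $\Pi_{s,t}$ of $\mathbb R^\nu\times\mathscr H$ such that:

- $\Pi_{s,t}(x,\psi)$ is continuous in $(t,x,\psi)$ and $\mathfrak F_{s,t}$-measurable;
- $\Pi_{s,\bullet}(z,\eta)$ is the solution $(X,Y)$ with initial data $(z,\eta)$, for all $\mathfrak F_s$-measurable $(z,\eta)$;
- $\Pi_{r,t}=\Pi_{s,t}\circ\Pi_{r,s}$ for all $t\ge s$, outside a null set depending only on $r\le s$.

The *Feller property* means that $(t,x,\psi)\mapsto\mathbb E f(X_t,Y_t)$ is continuous for bounded continuous $f$, where $(X,Y)$ starts from $(x,\psi)$ at a fixed time.

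Put $\|f\|_{K,t}=\sup_x\mathbb E\int_0^t|f(x+B_r)|dr$. A function $f$ is in the Kato class if $\|f\|_{K,t}\to0$ as $t\downarrow0$. It is locally in the Kato class if this holds after restriction to any ball. In Thm. 1.4(3) we assume that, almost everywhere,
$$V=V_0+\sum_{n\ge1}V_n,\qquad V_0\text{ continuous},\quad \operatorname{Lip}(V_n)\le C^n,\quad \|V_n\|_{K,1}\le C2^{-n}. \tag{2.9}$$

## 3 The basic one-boson processes

Let $Z=\int_0^\bullet g\cdot dB+C$, where $g$ is predictable with values in $\mathfrak h^\nu$, and $C$ is a continuous adapted $\mathfrak h$-valued Stieltjes integral with $C_0=0$. Assume that
$$\Theta_T(Z)=\Big(\int_0^T\|g\|^2dt\Big)^{1/2}+\operatorname{Var}_{[0,T]}C$$
is a.s. finite. Put $\mathcal U_T=C([0,T],\mathfrak h)\cap L^2([0,T],\mathcal Q(\omega))$. The following lemma is the usual Hilbert space estimate for stochastic convolutions.

**Lemma 3.1.** *There is a unique adapted process $U=U[Z]$ with paths in $\mathcal U_T$ such that $\chi_nU=\chi_nZ-\int_0^\bullet\omega\chi_nU\,dt$ for all $n$. It is linear in $Z$, and*
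$$\mathbb E\|U[Z]\|^k_{\mathcal U_T}\le c_{k,T}\,\mathbb E\,\Theta_T(Z)^k,\qquad k\ge2. \tag{3.1}$$
*Put $\theta[Z]=\int_0^\bullet\operatorname{Im}\langle U|dZ\rangle$. If $\Theta_T(Z_n-Z)\to0$ in probability, then $U[Z_n]\to U[Z]$ in $\mathcal U_T$ and $\theta[Z_n]\to\theta[Z]$ uniformly, both in probability.*

*Proof.* If $Z=\chi_nZ$, then $U$ solves a linear equation with a bounded coefficient. Itô's formula gives
$$\|U_t\|^2+2\int_0^t\|\omega^{1/2}U\|^2dr=2\operatorname{Re}\int_0^t\langle U|dZ\rangle+\int_0^t\|g\|^2dr .$$
Stop when $\|U\|$ becomes large. By the Burkholder–Davis–Gundy (BDG) inequality, the $k/2$-th moment of the supremum of the stochastic integral is at most $c\,\mathbb E(\Theta_T\sup\|U\|)^{k/2}$. Young's inequality then yields (3.1).

Stopping when $\Theta_t$ reaches $\varepsilon$ shows that $\Theta_T(Z_n)\to0$ in probability implies $U[Z_n]\to0$ in probability. Since $\Theta_T((1-\chi_n)Z)\to0$, the processes $U[\chi_nZ]$ are Cauchy. Their limit has the stated properties. Finally,
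$$\theta[Z_n]-\theta[Z]=\int\operatorname{Im}\langle U[Z_n-Z]|dZ_n\rangle+\int\operatorname{Im}\langle U[Z]|d(Z_n-Z)\rangle\to0.\qquad\square$$

For a coefficient $f$ we write $\tilde f_t=e^{-im\cdot X_t}f_{X_t}$. Under (1.3), the *basic processes* are
$$Z=\int_0^\bullet\tilde G\cdot dX+\int_0^\bullet\tilde{\breve q}\,dt,\qquad U=U[Z],\qquad \theta=\theta[Z]. \tag{3.2}$$
In the setting of Thm. 1.2 we also use $\Phi=U[\int_0^\bullet\tilde F\,dt]$, defined componentwise.

**Lemma 3.2.** *Let $Z$ be as in Lem. 3.1. Suppose that each $1_jZ$ is continuous in $\mathfrak u$ and that*
$$o_j=\sup\{\|1_j(Z_t-Z_s)\|_{\mathfrak u}:\ s,t\in[0,T],\ |t-s|\le2^{-j}\}$$
*is square summable. Then $U[Z]\in C([0,T],\mathfrak u)$.*

*Proof.* On the $j$-th shell, $U_t=\int_0^te^{-(t-s)\omega}dZ_s$ is defined by partial integration and is continuous in $\mathfrak u$. If $t''-t'\le2^{-j}$, then on this shell
$$\int_{t'}^{t''}e^{-(t''-s)\omega}dZ_s=Z_{t''}-Z_{t'}-\int_{t'}^{t''}\omega e^{-(t''-s)\omega}(Z_s-Z_{t'})\,ds$$
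has norm at most $3o_j$. Cut $[0,t]$ into such pieces, going backwards from $t$. For $j\ge1$ we have $\omega\ge2^{j-1}$, so the $i$-th piece is damped by $e^{-i/2}$. For $j=0$ there are at most $T+1$ pieces. Thus $\sup_t\|1_jU_t\|_{\mathfrak u}\le c_To_j$, and the orthogonal series $\sum_j1_jU$ converges uniformly. $\square$

**Proposition 3.3.** *Under the hypotheses of Thm. 1.2, $U$ and $\Phi$ have continuous paths in $\mathfrak u$.*

*Proof.* By stopping we may assume that $X$ is bounded. The suprema over $x$ below are taken over a ball containing its range. By linearity we may treat three types of integrals separately.

*(i) $\int\tilde f\,dt$ with $f\in\mathcal B(\rho_F)$.* Since $\lambda^2\kappa=(1+\omega)^2\rho_F$, we have $o_j\le2\sup_x\|1_jf_x\|_{\rho_F}$. So Lem. 3.2 applies.

*(ii) $\int\tilde g\cdot dX$ with $g\in\mathcal B(\rho_G)$.* The numbers $\gamma_j=\sup_x\|1_jg_x\|_{\mathfrak u}$ satisfy $\sum_j\gamma_j^2(1+j)2^{-j}<\infty$. Under (1.5), the $dD$-integral has $o_j^2\le cC_T^2\gamma_j^2(1+j)2^{-j}$. In case (a′), its contribution to $U$ is instead the $\mathfrak u$-valued Bochner integral $\int_0^te^{-(t-s)\omega}\tilde g_s\cdot dD_s$, which is continuous.

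For the $dB$-integral we use the argument of [Pi]. The Hessian of $\cosh(a\|\cdot\|)$ on a Hilbert space is at most $a^2\cosh(a\|\cdot\|)$. So for a continuous martingale $\mathcal N$ starting at $0$, the process $\cosh(a\|\mathcal N\|)e^{-a^2[\mathcal N]/2}$ is a supermartingale. Consequently,
$$\mathbb P(\sup\|\mathcal N\|\ge r)\le2e^{-r^2/2\tau}\quad\text{if }[\mathcal N]\le\tau .$$
Apply this, with $\tau=\gamma_j^22^{-j}$, on each of the $\lceil T2^j\rceil$ dyadic intervals of length $2^{-j}$. A union bound gives $\mathbb Eo_j^2\le c_T\gamma_j^2(1+j)2^{-j}$. Hence $\sum_jo_j^2<\infty$ a.s.

*(iii) $\int e^{-im\cdot X}f\,dt$ with constant $f\in L^2(\lambda^{-1}\rho_G\mu)$.* This covers $F$ and $\breve q=-\frac i2m\cdot G$ in case (b). On $\{m^2\le1+\omega\}$ we have $\rho_F\le2\rho_G/\lambda$, so (i) applies. On the complement, $\lambda\le2m^2$, and Itô's formula gives
$$\int_0^te^{-im\cdot X}f\,dr=-2\big(e^{-im\cdot X_t}-e^{-im\cdot X_0}\big)\frac f{m^2}-2i\int_0^te^{-im\cdot X}\frac{mf}{m^2}\cdot dX .$$
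The first term is continuous in $\mathfrak u$ and has $o_j\le8\|1_jf\|_*$. The second is of type (ii), because $\rho_G/m^2\le2\rho_G/\lambda$. $\square$

## 4 Stochastic calculus and the pathwise equation

Multiplication by $\exp(-\int_s^tV(X_r)dr)$ maps the weak solutions for $V=0$ bijectively onto those for $V$. We therefore set $V=0$ until the proof of Thm. 1.1.

### 4.1 The pathwise equation

Fix $U\in\mathcal U_T$ and $\tilde F$ with $\omega^{-1/2}\tilde F\in L^2([0,T],\mathfrak h^S)$. Put $\tilde K_t=A-\sigma\cdot\varphi(\tilde F_t)$. For a.e. $t$, define $\mathcal L_t:\mathcal Q\to\mathcal Q^*$ by
$$\mathcal L_t=\mathscr W(U_t)^*\tilde K_t\mathscr W(U_t)-i\varphi(\omega U_t). \tag{4.1}$$
By (2.4), and since $\varphi(if)-i\varphi(f)=-2ia(f)$, we have $\mathcal L_t=A-E_t$ with
$$E_t=2ia(\omega U_t)+\sigma\cdot\varphi(\tilde F_t)+c_t,\qquad c_t=2\sigma\cdot\operatorname{Im}\langle U_t|\tilde F_t\rangle-\|\omega^{1/2}U_t\|^2. \tag{4.2}$$
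The creation operator $a^\dagger(\omega U_t)$ has cancelled.

We recall the linear theory on an interval $J=[s,s']\subset[0,T]$. Let $w=w_1+w_2$ with $w_1\in L^1(J,\mathscr H)$ and $w_2\in L^2(J,\mathcal Q^*)$. Then the problem $y'+Ay=w$, $y_s=\psi$ has a unique solution in $\mathcal X_J$. It is given by Duhamel's formula and satisfies
$$\|y\|_{\mathcal X_J}\le c_T\big(\|\psi\|+\|w_1\|_{L^1(\mathscr H)}+\|w_2\|_{L^2(\mathcal Q^*)}\big),\qquad \frac d{dt}\|y\|^2=2\operatorname{Re}\langle y|w-Ay\rangle. \tag{4.3}$$
For bounded $A$ this is elementary. In general, one applies the estimate to spectral cutoffs of $A$ and to their differences.

**Lemma 4.1.** *The problem $y'=-\mathcal L_ty$, $y_s=\psi$ has a unique solution $y=R_{s,\bullet}\psi$ in $\mathcal X_{[s,T]}$. The $R_{s,t}$ form a strongly continuous evolution family. The operator $R_{s,\bullet}:\mathscr H\to\mathcal X_{[s,T]}$ is norm continuous in $(U,\omega^{-1/2}\tilde F)\in\mathcal U_T\times L^2$.*

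*Proof.* Put $e_J^2=\int_J(\|\omega^{1/2}U\|^2+\|\omega^{-1/2}\tilde F\|^2)dt$. For $y\in\mathcal X_J$, the creation term of $Ey$ lies in $L^2(J,\mathcal Q^*)$ and the other terms lie in $L^1(J,\mathscr H)$. By (2.1), their norms are at most $c(e_J+e_J^2)\|y\|_{\mathcal X_J}$. Hence, by (4.3),
$$(\mathcal Iy)_t=\int_s^te^{-(t-r)A}E_ry_r\,dr \tag{4.4}$$
defines a contraction of $\mathcal X_J$ once $e_J$ is small. Finitely many such intervals cover $[s,T]$. This gives existence, uniqueness and the evolution property. The operator $\mathcal I$ is norm continuous in the data, by the same estimates, and hence so is $R_{s,\bullet}$.

Moreover, $\|R_{s,t}-e^{-(t-s)A}\|\to0$ uniformly as $t-s\to0$. Joint strong continuity now follows from
$$R_{s,t}-R_{s',t}=R_{s',t}(R_{s,s'}-1),\qquad R_{s,t'}-R_{s,t}=(R_{t,t'}-1)R_{s,t}.\qquad\square$$

### 4.2 Two unitary transformations

Let $Z=\int g\cdot dX+\int h\,dt$ be a process of the type considered in Lem. 3.1. Let $w$ be progressive with locally integrable paths in $\mathcal Q^*$. We say that a continuous adapted $\mathscr H$-valued process $Y$ satisfies $\mathsf E(Z,w)$ if
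$$dY=i\varphi(dZ)Y-\tfrac12\varphi(g)^2Y\,dt+w\,dt\qquad\text{in }\mathcal K_0^* ,$$
where $\varphi(dZ)=\varphi(g)\cdot dX+\varphi(h)dt$.

**Lemma 4.2.** *Let $Y$ be adapted with paths in the spaces $\mathcal X_{[s,T]}$, and put $\tilde Y_t=e^{ip\cdot X_t}Y_t$. Then $Y$ is a weak solution with $\eta=Y_s$ if and only if $\tilde Y$ satisfies $\mathsf E(Z,-\tilde K\tilde Y)$, with $Z$ from (3.2).*

*Proof.* Let $Y$ be a weak solution and $\psi\in\mathscr T$. Then $\psi_t=e^{-ip\cdot X_t}\psi$ is a $\mathcal K$-valued semimartingale with $d\psi_t=-ip\psi_t\cdot dX-\frac12p^2\psi_tdt$. The product rule and (2.6) give
$$\begin{aligned}d\langle\psi_t|Y\rangle&=i\langle(p-v)\psi_t|Y\rangle\cdot dX+\langle(v\cdot p-\tfrac12p^2)\psi_t|Y\rangle dt-\langle\psi_t|\hat HY\rangle dt\\ &=i\langle\varphi(G)\psi_t|Y\rangle\cdot dX-\langle(\tfrac12\varphi(G)^2+i\varphi(\breve q))\psi_t|Y\rangle dt-\langle\psi_t|KY\rangle dt .\end{aligned}$$
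Now use $e^{ip\cdot x}\varphi(f)e^{-ip\cdot x}=\varphi(e^{-im\cdot x}f)$. The converse follows in the same way, by pairing $\tilde Y$ with $e^{ip\cdot X_t}\psi$. $\square$

**Lemma 4.3.** *Let $Y$ satisfy $\mathsf E(Z,w)$. Let $u$ be a $\chi_n\mathfrak h$-valued semimartingale with $du=g'\cdot dX+h'dt$ and $\operatorname{Im}\langle g'_\ell|g_\ell\rangle=0$ for all $\ell$. Let $d\vartheta=\operatorname{Im}\langle u|du+2dZ\rangle$ and $\mathcal S=e^{i\vartheta}\mathscr W(u)$. Then $\mathcal SY$ satisfies $\mathsf E(Z+u,\mathcal Sw)$.*

*Proof.* Fix $\psi\in\mathscr T$. The exponential series of $\mathscr W(-u)\psi$, $u\in\chi_n\mathfrak h$, stays in a Fock space over some $\chi_{n'}\mathfrak h$, on which $A\le n'N$. The $\mathcal K_0$-norm of its $k$-th multilinear term is at most $c^k(k!)^{-1/2}$. So $(u,\vartheta)\mapsto\mathcal S^*\psi\in\mathcal K_0$ is smooth, with derivatives bounded on bounded sets, and Itô's formula applies.

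By (2.4), moving $(u,\vartheta)$ by $\varepsilon(\delta,\tau)$ multiplies $\mathcal S$ from the left by $\exp i\varepsilon(\varphi(\delta)-\operatorname{Im}\langle u|\delta\rangle+\tau)$. Put
$$\alpha_\ell=\varphi(g'_\ell)+2\operatorname{Im}\langle u|g_\ell\rangle,\qquad \alpha'_\ell=\mathcal S\varphi(g_\ell)\mathcal S^*=\varphi(g_\ell)-2\operatorname{Im}\langle u|g_\ell\rangle .$$
Then, tested against $\psi$,
$$d\mathcal S=i\big(\varphi(du)+2\operatorname{Im}\langle u|dZ\rangle\big)\mathcal S-\tfrac12\sum_\ell\alpha_\ell^2\,\mathcal S\,dt .$$
The product rule for the pairing of $\mathcal S^*\psi\in\mathcal K_0$ with $Y\in\mathcal K_0^*$ yields
$$d(\mathcal SY)=i\varphi(du+dZ)\mathcal SY-\tfrac12\sum_\ell\big(\alpha_\ell^2+2\alpha_\ell\alpha'_\ell+\alpha_\ell'^2\big)\mathcal SY\,dt+\mathcal Sw\,dt .$$
By assumption $\alpha_\ell$ and $\alpha'_\ell$ commute. So the bracket equals $\varphi(g'_\ell+g_\ell)^2$. $\square$

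**Proposition 4.4.** *Let $Z,U,\theta$ be the basic processes. Let $y$ be adapted with paths in the spaces $\mathcal X_{[s,T]}$, and put $\tilde Y=e^{i\theta}\mathscr W(U)y$. Then $\tilde Y$ satisfies $\mathsf E(Z,-\tilde K\tilde Y)$ if and only if $y'=-\mathcal Ly$ a.s.*

*Proof.* Put $U^n=\chi_nU$, $\theta^n=\theta[\chi_nZ]$ and $\mathcal S^n=e^{i\theta^n}\mathscr W(U^n)$. Define $\mathcal L^n$ by (4.1) with $U^n$ in place of $U$.

Along a subsequence, $\theta^n\to\theta$ uniformly a.s. By Subsect. 2.1 and dominated convergence, $\mathcal S^ny\to\tilde Y$ and $\mathcal S^{n*}\tilde Y\to y$ in $\mathcal X_{[s,T]}$. By (4.2), $\mathcal L^n-\mathcal L\to0$ as an operator from $\mathcal X_{[s,T]}$ to $L^1([s,T],\mathscr H)$. Note also that $\operatorname{Im}\langle U^n|\omega U^n\rangle=0$.

Suppose that $\tilde Y$ satisfies $\mathsf E(Z,-\tilde K\tilde Y)$. Apply Lem. 4.3 with $u=-U^n$. We may take $\vartheta=-\theta^n$, and we have $d(Z+u)=(1-\chi_n)dZ+\omega U^ndt$. By (4.1), $y^n=\mathcal S^{n*}\tilde Y$ satisfies
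$$\mathsf E\big((1-\chi_n)Z,\,-\mathcal L^ny^n\big).$$
Test against $\psi\in\mathscr T$ and use $\|\varphi(f)\psi\|\le c_\psi\|f\|$. The terms containing $1-\chi_n$ vanish as $n\to\infty$, and we obtain $y'=-\mathcal Ly$.

Conversely, suppose that $y$ satisfies $\mathsf E(0,-\mathcal Ly)$. Apply Lem. 4.3 with $u=U^n$ and $\vartheta=\theta^n$. Since $\varphi(\omega U^n)$ commutes with $\mathcal S^n$, (4.1) shows that $\mathcal S^ny$ satisfies
$$\mathsf E\big(\chi_nZ,\,-\tilde K\mathcal S^ny+\mathcal S^n(\mathcal L^n-\mathcal L)y\big).$$
Let $n\to\infty$ again. $\square$

*Proof of Thm. 1.1.* Outside the null set on which the basic processes or (1.3) fail to be defined, put
$$\mathbb W_{s,t}=e^{-\int_s^tV(X_r)dr}\,\mathcal S_tR_{s,t}\mathcal S_s^*,\qquad \mathcal S_t=e^{i\theta_t}e^{-ip\cdot X_t}\mathscr W(U_t). \tag{4.5}$$
By Lem. 4.1, $R_{s,t}$ is a continuous function of the data up to time $t$. So $\mathbb W_{s,\bullet}\eta$ is adapted. Part (1) follows from Lem. 4.2, Prop. 4.4 and Lem. 4.1. The initial value of $u$ in Lem. 4.3 is arbitrary, so the argument also works on the basis shifted by a stopping time.

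The unitaries $\mathcal S_t$ are strongly continuous in $t$, which gives the first assertions of (2). By (4.1), the real part of the form $\mathcal L_t$ is $\mathscr W(U_t)^*\tilde K_t\mathscr W(U_t)$. So (4.3) gives the identity in (1.4). The norm bound follows from $K\ge V-\Lambda^2$ and Gronwall's lemma. $\square$

Formula (4.5) has a consequence that we use in Sect. 7. Collect the data in
$$\mathbf d=\big(X,\ U,\ \theta,\ \omega^{-1/2}\tilde F,\ V(X)\big)\in\mathbb D:=C\times\mathcal U_T\times C\times L^2\times L^1 ,$$
where all function spaces are over $[0,T]$. The Banach space $\mathbb D$ is separable.

**Corollary 4.5.** *$\mathbb W_{0,\bullet}\psi\in C([0,T],\mathscr H)$ is a continuous deterministic function of $(\mathbf d,\psi)\in\mathbb D\times\mathscr H$.*

## 5 Weighted estimates

Both results in this section are deterministic.

**Lemma 5.1.** *For $u\in\mathfrak u$, the operator $\mathscr W(u)$ is bounded on $\hat{\mathcal D}$. The map $(u,\psi)\mapsto\mathscr W(u)\psi$ is continuous from $\mathfrak u\times\hat{\mathcal D}$ to $\hat{\mathcal D}$.*

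*Proof.* For $u=\chi_nu$ and $\psi\in\mathscr T$, (2.4) gives $M\mathscr W(u)\psi=\mathscr W(u)M(u)\psi$, where
$$M(u)=1+A+\varphi(i\omega u)+\langle u|\omega u\rangle+\sum_\ell\big(P_\ell+\varphi(im_\ell u)+\langle u|m_\ell u\rangle\big)^2 .$$
Expand the squares and use $P_\ell\varphi(im_\ell u)=\varphi(im_\ell u)P_\ell+i\varphi(m_\ell^2u)$. By (2.2) and $\|u\|_{\mathfrak u}=\|\lambda u\|_*$, the map $u\mapsto M(u)$ extends continuously from $\mathfrak u$ to the bounded operators $\hat{\mathcal D}\to\mathscr H$. Since $M$ is closed, the identity extends to all $u\in\mathfrak u$ and $\psi\in\hat{\mathcal D}$. Both assertions follow. $\square$

**Proposition 5.2.** *Let $U$ and $\Phi=U[\int\tilde F\,dt]$ be continuous in $\mathfrak u$ on $[0,T]$. Let $\tilde F$ be bounded in $L^2(\lambda\omega^{-1}\mu)$. Then the $R_{s,t}$ restrict to a strongly continuous family of bounded operators on $\hat{\mathcal D}$.*

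*Proof.* Let $J=[s,s+\delta]\subset[0,T]$. Let $\mathcal Y$ be the Banach space of all $y\in C(J,\hat{\mathcal D})$ that are Lipschitz as maps into $\mathscr H$. Put
$$|y|_1=\sup\|My\|,\qquad |y|_2=\operatorname{ess\,sup}\|y'+Ay\| .$$
We claim that the operator (4.4) maps $\mathcal Y$ into $C(J,\hat{\mathcal D})$, and that
$$|\mathcal Iy|_1\le\varepsilon(\delta)\big(|y|_1+|y|_2\big),\qquad \varepsilon(\delta)\to0\text{ as }\delta\to0,\text{ uniformly in }s. \tag{5.1}$$

*Step 1: a formula for $M\mathcal Iy$.* First replace $U$, $\tilde F$ and $\Phi$ by their products with $\chi_n$, leaving $c_t$ unchanged. By (2.3),
$$\begin{aligned}Ma^\dagger(f)&=a^\dagger(f)M+2a^\dagger(mf)\cdot P+a^\dagger((m^2+\omega)f),\\ Ma(f)&=a(f)M-2a(mf)\cdot P+a((m^2-\omega)f).\end{aligned}$$
For $f=\tilde F$ the last terms cannot be estimated directly, so we integrate them by parts in time. Put
$$\Psi^\pm_t=(m^2\pm\omega)\big(\Phi_t-e^{-(t-s)\omega}\Phi_s\big).$$
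Then $\Psi^\pm_s=0$ and $(\Psi^\pm)'+\omega\Psi^\pm=(m^2\pm\omega)\tilde F$. Tested against $\mathscr T$, we have
$$\begin{aligned}\partial_r\big[e^{-(t-r)A}a^\dagger(\Psi^+)y\big]&=e^{-(t-r)A}\big[a^\dagger((m^2+\omega)\tilde F)y+a^\dagger(\Psi^+)(y'+Ay)\big],\\ \partial_r\big[e^{-(t-r)A}a(\Psi^-)y\big]&=e^{-(t-r)A}\big[a((m^2-\omega)\tilde F)y-2a(\omega\Psi^-)y+a(\Psi^-)(y'+Ay)\big].\end{aligned}$$
Consequently,
$$M(\mathcal Iy)_t=\sigma\cdot\big(a^\dagger(\Psi_t^+)+a(\Psi_t^-)\big)y_t+\int_s^te^{-(t-r)A}w_r\,dr, \tag{5.2}$$
where
$$\begin{aligned}w={}&EMy-4ia(m\omega U)\cdot Py+2ia(\omega(m^2-\omega)U)y\\ &+\sum_l\sigma_l\Big\{2\big(a^\dagger(m\tilde F_l)-a(m\tilde F_l)\big)\cdot Py-\big(a^\dagger(\Psi_l^+)+a(\Psi_l^-)\big)(y'+Ay)+2a(\omega\Psi_l^-)y\Big\}.\end{aligned}$$

*Step 2: estimates.* We use three bounds.

- By (2.2) and duality, $a^\#(f):\mathscr H\to\mathcal Q^*$ has norm at most $\|f\|_*$. We apply this with $f=\omega U,\ \tilde F,\ \Psi^\pm$.
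- By (2.1) and $\|A^{1/2}Py\|\le\|My\|$, we have $\|a^\#(mf)\cdot Py\|_{\mathcal Q^*}\le c\|\omega^{-1/2}mf\|\|My\|$. We apply this with $f=\omega U,\ \tilde F$.
- By (2.1) and $d\Gamma(\omega^2)\le A^2$, we have $\|a(\omega f)y\|\le\|f\|\|Ay\|$. We apply this with $f=(m^2-\omega)U,\ \Psi^-$.

Each norm of a one-boson function that occurs is bounded by a multiple of $\|U\|_{\mathfrak u}$, of $\sup\|\Phi\|_{\mathfrak u}$, or of $\|\tilde F\|_{\lambda/\omega}$. The matrices $c_t$ are bounded. Hence $\|w_r\|_{\mathcal Q^*}\le c(|y|_1+|y|_2)$.

By (4.3), the integral in (5.2) is continuous in $\mathscr H$ and bounded by $c\delta^{1/2}(|y|_1+|y|_2)$. The first term of (5.2) is continuous and bounded by
$$c\,\|\Phi_t-e^{-(t-s)\omega}\Phi_s\|_{\mathfrak u}\,|y|_1 .$$
The factor in front of $|y|_1$ tends to zero uniformly as $t-s\to0$, because $\Phi$ is uniformly continuous with compact range.

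The same bounds and dominated convergence show that $\mathcal Iy$ and the right side of (5.2) converge in $C(J,\mathscr H)$ as $n\to\infty$. Since $M$ is closed, (5.2) and (5.1) hold without cutoff.

*Step 3: conclusion.* Since $(\mathcal Iy)'+A\mathcal Iy=Ey$, we have $|\mathcal Iy|_2\le c_1|y|_1$ for some $c_1$. Thus, for small $\delta$, $\mathcal I$ is a contraction of $\mathcal Y$ in the norm $|y|_1+|y|_2/(4c_1)$. For $\psi\in\hat{\mathcal D}$, the solution of $y=e^{-(\bullet-s)A}\psi+\mathcal Iy$ therefore lies in $\mathcal Y$. It equals $R_{s,\bullet}\psi$ by uniqueness. By (5.1), $R_{s,t}-e^{-(t-s)A}$ has norm at most $c\,\varepsilon(\delta)$ on $\hat{\mathcal D}$. We conclude as in Lem. 4.1. $\square$

*Proof of Thm. 1.2.* In all three cases, $G$, $m\cdot G$, $\breve q$ and $F$ are locally bounded in the norm $\|\cdot\|_*$, and $F$ is locally bounded in $L^2(\lambda\omega^{-1}\mu)$. So (1.3) holds. By (2.2) and (2.5), $v(x)$ and $\hat H(x)-V(x)$ are bounded from $\hat{\mathcal D}$ to $\mathscr H$, locally uniformly in $x$.

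The operator $e^{-ip\cdot X_t}$ commutes with $M$. Hence (4.5), Prop. 3.3, Lem. 5.1 and Prop. 5.2 give the assertion on $\mathbb W_{s,t}$. For $\hat{\mathcal D}$-valued $\eta$, the integrals in (1.2) then exist in $\mathscr H$. So the equation, known to hold in $\mathcal K^*$, holds in $\mathscr H$. $\square$

## 6 Optimality of the weights

In this section $L=S=\sigma_1=1$, $V=0$, $X=B$, and $\tilde Y_t=e^{ip\cdot B_t}\mathbb W_{0,t}\eta$. Note that $\|M\tilde Y_t\|=\|M\mathbb W_{0,t}\eta\|$. The Fock vacuum is denoted by $\mathrm{vac}$.

**Lemma 6.1** (cf. [GMM, Ex. A.2 and Rem. F.7]). *Assume either (i) or (ii).*

- (i) *$F=0$. In this case put $\epsilon=i$ and let $Z$ be as in (3.2).*
- (ii) *$G=0$, $\breve q=0$, and $\tilde F=g$ is constant with $\|g\|_*<\infty$. In this case put $\epsilon=1$ and $Z_t=tg$.*

*Let $u^+=U[Z]$ and $u^-_t=\int_0^te^{-s\omega}dZ_s$. There is a continuous, nowhere vanishing scalar process $k_t$ such that, for all $\eta\in\mathscr T$,*
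$$\tilde Y_t=k_t\,e^{\epsilon a^\dagger(u_t^+)}e^{-tA}e^{\epsilon a(u_t^-)}\eta .$$

*Proof.* We use $a(f)e^{-tA}=e^{-tA}a(e^{-t\omega}f)$. In case (i), differentiation and (4.2) show that
$$R_{0,t}\eta=e^{-\int_0^t\|\omega^{1/2}U_s\|^2ds}\,e^{-tA}\exp\Big\{2ia\Big(\int_0^te^{-s\omega}\omega U_s\,ds\Big)\Big\}\eta .$$
Insert $\mathscr W(U)=e^{-\|U\|^2/2}e^{ia^\dagger(U)}e^{ia(U)}$, and use $u_t^-=e^{-t\omega}U_t+2\int_0^te^{-s\omega}\omega U_sds$.

In case (ii), take $k_t=\exp\int_0^t\langle g|u^+_s\rangle ds$. Differentiation shows that the right side solves $y'=-(A-\varphi(g))y$. $\square$

*Proof of Thm. 1.3.* Choose points $(\omega_n,m_n)$ at which $\rho/\rho_\bullet\le4^{-n}$. An index $n$ on a function will denote evaluation at this point. Passing to a subsequence, we may assume both of the following:

- either $\omega_n\ge1$ for all $n$, or $\omega_n<1$ for all $n$;
- either $\inf_n\kappa_n/\rho_{\bullet,n}>0$, or $\kappa_n/\rho_{\bullet,n}\le4^{-n}$ for all $n$.

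Let $\mathcal M=\mathbb N\times\{\pm\}$ with counting measure, $\omega(n,\pm)=\omega_n$ and $m(n,\pm)=\pm m_n$. Put $g(n,+)=g_n$ and $g(n,-)=0$, where $g_n=(2^n/\rho_{\bullet,n})^{1/2}$. Then $g\in L^2(\rho\mu)$.

If $\omega_n<1$, let $N_n=\lceil1/\omega_n\rceil$. Let $\eta_n$ be the normalized state with $N_n$ bosons in each of the modes $(n,\pm)$ and no others. Let $\psi_n$ be the normalized state obtained by removing one boson from $(n,+)$. Since $P\eta_n=0$, we have $\|M\eta_n\|\le5$. The vector $\psi_n$ is an eigenvector of $M$ with eigenvalue at least $\lambda_n$.

*Case 1: $\inf_n\kappa_n/\rho_{\bullet,n}>0$.* Then $\kappa_ng_n^2\to\infty$. If $\omega_n\ge1$, then $g\notin\mathfrak h$, so $\varphi(f_x)\mathrm{vac}$ is undefined. If $\omega_n<1$, then
$$|\langle\psi_n|\varphi(f_x)\eta_n\rangle|^2=N_ng_n^2\to\infty .$$
Either way $\varphi(f_x)$ is not bounded from $\hat{\mathcal D}$ to $\mathscr H$, and the first alternative of the theorem holds.

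In the remaining cases $\|g\|_*<\infty$. So Thm. 1.1 and Lem. 6.1 apply, with $Z_t=gB^1_t$ if $\rho_\bullet=\rho_G$ and $Z_t=tg$ otherwise. By uniqueness, it suffices to find $\eta\in\hat{\mathcal D}$ such that $\sup_{t\le1}\|M\tilde Y_t\|=\infty$ with positive probability.

*Case 2: $\omega_n\ge1$.* Take $\eta=\mathrm{vac}$. The one-boson component of $\tilde Y_t$ gives
$$\|M\tilde Y_t\|\ge|k_t|\,\lambda_n|u_t^+(n,+)| .$$
If $Z_t=tg$, then $u_1^+(n,+)\ge(1-e^{-1})g_n/\omega_n$. Since $\lambda_n^2g_n^2/\omega_n^2\ge2^n$, we get $\tilde Y_1\notin\hat{\mathcal D}$.

If $Z=gB^1$, then $u^+(n,+)=g_nO$ with $O_t=\int_0^te^{-(t-s)\omega_n}dB_s^1$. The variables
$$O_{j/\omega_n}-e^{-1}O_{(j-1)/\omega_n},\qquad 1\le j\le\omega_n,$$
are independent centered Gaussians with variance $(1-e^{-2})/(2\omega_n)$. The largest modulus among $j$ independent standard Gaussians exceeds $\varepsilon(\ln(e+j))^{1/2}$ with a probability that tends to $1$ as $\varepsilon\downarrow0$, uniformly in $j$. Hence
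$$\inf_n\mathbb P\Big(\sup_{t\le1}\lambda_n|u_t^+(n,+)|\ge\varepsilon2^{n/2}\Big)\to1,\qquad\varepsilon\downarrow0 .$$
So $\sup_{t\le1}\|M\tilde Y_t\|=\infty$ a.s.

*Case 3: $\omega_n<1$.* Take $\eta=\eta_n$ and $t=1$. Consider one mode, and let the real numbers $u^\pm$ be the values of $u_1^\pm$ in it. Put $w=e^{-\omega_n}$ and $N=N_n$. The matrix element of $e^{\epsilon u^+a^\dagger}w^{a^\dagger a}e^{\epsilon u^-a}$ from $N$ bosons to $N'\le N$ bosons is
$$\sum_{j=0}^{N'}\frac{\sqrt{N!\,N'!}}{j!\,(N-j)!\,(N'-j)!}\,(\epsilon u^+)^{N'-j}(\epsilon u^-)^{N-j}w^j .$$
The term $j=N'-i$ is at most $(eN|u^+u^-|)^i/i!$ times the term $j=N'$ in modulus.

The ratios $u_1^\pm(n,+)/g_n$ are either numbers in $[e^{-1},1]$ or centered Gaussians with variance in $[e^{-2},1]$. Moreover, $N_ng_n^2\le2\kappa_ng_n^2\to0$. So the last term dominates in both modes $(n,\pm)$. In probability,
$$|\langle\psi_n|\tilde Y_1\rangle|=|k_1|\,w^{2N_n-1}\sqrt{N_n}\,|u_1^-(n,+)|\,(1+o(1)) .$$
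Here $w^{2N_n}\ge e^{-4}$ and $\lambda_n^2N_ng_n^2\ge c\rho_{\bullet,n}g_n^2\to\infty$. Hence $\|M\mathbb W_{0,1}\eta_n\|\to\infty$ in probability, although $\|M\eta_n\|\le5$.

Suppose that $\mathbb W_{0,1}\eta\in\hat{\mathcal D}$ a.s. for every $\eta\in\hat{\mathcal D}$. Then $\eta\mapsto\mathbb W_{0,1}\eta$ is a closed linear map from $\hat{\mathcal D}$ into the complete metric vector space $L^0(\Omega,\hat{\mathcal D})$. By the closed graph theorem it is continuous. So it maps $\{\eta_n\}$ to a set bounded in probability, a contradiction. $\square$

The ultraviolet part of the condition on $G$ is necessary, up to the logarithm, in each individual model of the following kind.

**Proposition 6.2.** *Let $F=0$ and $\breve q=0$, and let $|G_x|=g\in\mathfrak h$ be independent of $x$. If $\int\lambda^2(1+\omega)^{-1}g^2d\mu=\infty$, then $\mathbb W_{0,1}\mathrm{vac}\notin\hat{\mathcal D}$ with positive probability.*

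*Proof.* The vector $\lambda\chi_nU_1=\int_0^1\lambda\chi_ne^{-(1-s)\omega}\tilde G_s\cdot dB_s$ is the terminal value of a martingale. Its quadratic variation is deterministic:
$$\tau_n=\int\chi_n\lambda^2g^2\,\frac{1-e^{-2\omega}}{2\omega}\,d\mu\to\infty .$$
The BDG and Paley–Zygmund inequalities give $\mathbb P(\|\lambda\chi_nU_1\|^2\ge\tau_n/2)\ge c>0$. Thus $\lambda U_1\notin\mathfrak h$ with positive probability. Lem. 6.1 finishes the proof. $\square$

**Example 6.3.** In the model above take $\nu=1$, $m_n=2^n$ and $\omega_n=2^{-4n}$. Put $g(n,\pm)=g_n=2^{-3n}$, $G=0$ and $F_x=e^{imx}g$. Then $F$ is Lipschitz in $\mathfrak h$, and it is bounded and continuous in $\mathfrak k$. It is real for the conjugation $(Cf)(n,\pm)=\overline{f(n,\mp)}$, which commutes with $e^{-t\omega+imx}$. So the hypotheses of [GMM, Thm. 1.1] hold.

However, $\sum_n\kappa_ng_n^2<\infty$ and $\rho_{F,n}g_n^2\to\infty$. Case 3 uses nothing else, and it applies equally when $g(n,-)=g_n$. So for some $\eta\in\hat{\mathcal D}$ there is no $\hat{\mathcal D}$-valued solution. The point is that [GMM, Lem. C.1] estimates $\varphi(m^2f)$ in terms of $\|f\|_{\mathfrak k}$, while such an estimate needs $\omega^{-1/2}m^2f\in\mathfrak h$.

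## 7 Dependence on initial conditions, Markov properties, and the flow

By uniqueness, $\mathbb W_{s,s+\bullet}$ is a.s. the family constructed from the shifted process $X_{s+\bullet}$. We may therefore take $s=0$. Fix $T<\sup I$ and put $b_t=\beta(t,X_t)$.

Let $X^{(r)}$ be obtained from $X$ by switching off the drift when $\int_0^t|b|^2$ reaches $r$. By Girsanov's theorem, $X^{(r)}-X_0$ is a Brownian motion on $[0,T]$ under an equivalent measure $\mathbb Q$, and $\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^2\le e^r$. Hence, for every Borel set $\mathsf B$ of paths,
$$\mathbb P\Big(X\in\mathsf B,\ \int_0^T|b|^2dt<r\Big)\le e^{r/2}\sup_x\mathbb P(x+B\in\mathsf B)^{1/2}. \tag{7.1}$$
In particular, the Kato conditions imply (1.3) on $[0,T]$. For the last integral in (1.3) one uses the Cauchy–Schwarz inequality. We write $\mathbf d[z]$ for the data belonging to the initial value $z$.

**Lemma 7.1.** *If $z_n,z$ are $\mathfrak F_0$-measurable and $z_n\to z$ a.s., then $\mathbf d[z_n]\to\mathbf d[z]$ in probability.*

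*Proof.* The paths $X^n=\Xi_{0,\bullet}(z_n)$ and their drifts $b^n$ converge uniformly to $X$ and $b$. So we may work on the event where $\sup_n(\sup_t|X_t^n|+\int_0^T|b^n|^2)<r$.

Let $f$ be one of the functions
$$e^{-im\cdot x}G_x,\qquad e^{-im\cdot x}\breve q_x,\qquad e^{-im\cdot x}\omega^{-1/2}F_x,\qquad V(x),$$
set to zero for $|x|>r$. Let $a=2,1,2,1$, respectively. The mollifications $f^\varepsilon$ are continuous. Split the time integral at $\delta$, and use Jensen's inequality on $[0,\delta]$. This gives
$$\big\|\,\|f-f^\varepsilon\|^a\big\|_{K,T}\le2^a\big\|\,\|f\|^a\big\|_{K,\delta}+T(2\pi\delta)^{-\nu/2}\|f-f^\varepsilon\|^a_{L^a}.$$
So the left side tends to zero with $\varepsilon$. By (7.1) and Markov's inequality, $\int_0^T\|f-f^\varepsilon\|^a(X^n_t)dt\to0$ in probability as $\varepsilon\to0$, uniformly in $n$. The same holds for $X$. As $f^\varepsilon$ is continuous, it follows that
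$$\int_0^T\|f(X^n_t)-f(X_t)\|^adt\to0\quad\text{in probability}.$$
Since $b^n\to b$ uniformly, we get $\Theta_T(Z[z_n]-Z[z])\to0$ in probability. Now apply Lem. 3.1. $\square$

*Proof of Thm. 1.4(1).* First let $\beta=0$, on Wiener space. By Lem. 7.1, $x\mapsto\mathbf d[x]$ is continuous in probability. It therefore has a jointly Borel version $\mathbf d_0(x,B)$.

Itô integrals of functionals of $B$ are limits of the same elementary sums on every basis. So on any basis $\mathbf d[x]=\mathbf d_0(x,B)$ a.s. By locality, this extends to countably valued initial values. It then extends to all $\mathfrak F_0$-measurable $z$ by approximation. Indeed, the left side converges by Lem. 7.1, and the right side converges because $z$ and $B$ are independent.

For general $\beta$, apply this to $X^{(r)}$ under $\mathbb Q$. The integrals $Z$ and $\theta$ are unchanged by an equivalent change of measure, and $U$ is a pathwise function of $Z$. Also, $X$ and $X^{(r)}$ have the same data on $\{\int_0^T|b|^2<r\}$. Letting $r\to\infty$, we find that the data of $X$ are $\mathbf d_0(X_0,X-X_0)$. Together with Cor. 4.5 this defines $\Psi_T$. $\square$

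*Proof of Thm. 1.4(2).* The Feller property follows from Lem. 7.1 and Cor. 4.5.

By Girsanov's theorem, the martingale problem for $X$ is well-posed. Hence $X$ is a strong Markov process [SV, Chs. 6 and 10]. Let $\tau$ be a deterministic time or, if $I=[0,\infty)$, a finite stopping time. The proof of (1) applies on the basis shifted by $\tau$. So Thm. 1.1 gives
$$Y_{\tau+\bullet}=\Psi_T(X_{\tau+\bullet},Y_\tau).$$
Here $Y_\tau$ is $\mathfrak F_\tau$-measurable, and the conditional law of $X_{\tau+\bullet}$ given $\mathfrak F_\tau$ is that of the diffusion started at $(\tau,X_\tau)$. This is the Markov property of the pair at $\tau$. A general stopping time is treated on $\{\tau<\infty\}$ by truncation. $\square$

*Proof of Thm. 1.4(3) and (4).* We show that $x\mapsto\mathbf d[x]$ has a continuous modification on every ball $\mathsf K$. Write $X^x=\Xi_{0,\bullet}(x)$. The components $X^x$, $\omega^{-1/2}\tilde F$ and $V_0(X^x)$ are pathwise continuous in $x$. The paths $X^x$, $x\in\mathsf K$, stay in a random compact set. By locality we may therefore assume that $e^{-im\cdot x}G_x$ is bounded and globally Lipschitz.

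*The processes $U$ and $\theta$.* Write $Z^x=\mathcal N^x+C^x$, with $\mathcal N^x=\int\tilde G\cdot dB$. The map $x\mapsto C^x$ is pathwise continuous in variation norm, by dominated convergence. If $T=\mathcal T$, the majorant is supplied by (2.8). Hence $U[C^x]$ is continuous in $x$.

By (3.1) and (2.7),
$$\mathbb E\|U[\mathcal N^x]-U[\mathcal N^y]\|_{\mathcal U_T}^\wp\le c|x-y|^\wp .$$
All moments of $\|U[\mathcal N^x]\|_{\mathcal U_T}$ are bounded in $x$. So the BDG and Hölder inequalities give the analogous estimate for $\sup_t|\theta_t[\mathcal N^x]-\theta_t[\mathcal N^y]|$, with any exponent in $(\nu,\wp)$. Kolmogorov's criterion yields continuous modifications of $U[\mathcal N^x]$ and $\theta[\mathcal N^x]$.

The remaining terms of $\theta[Z^x]$ are Stieltjes integrals against $dC^x$, and the imaginary part of
$$\int_0^t\langle U[C]|d\mathcal N\rangle=\langle U_t[C]|U_t[\mathcal N]\rangle+2\int_0^t\langle\omega^{1/2}U[C]|\omega^{1/2}U[\mathcal N]\rangle dr-\int_0^t\langle dC|U[\mathcal N]\rangle .$$
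This identity is the product rule for $\chi_nU[C]$ and $\chi_nU[\mathcal N]$, in the limit $n\to\infty$. All these terms are pathwise continuous in $x$.

*The singular part of $V$.* Here $T<\sup I$. Put $J_n(x)=\int_0^T|V_n(X_t^x)|dt$. Khasminskii's lemma [AS] states that
$$\mathbb E\exp\Big(\frac1{2\|f\|_{K,T}}\int_0^T|f(x+B_t)|dt\Big)\le2 .$$
Let $\Omega_r$ be the event $\{\sup_{x\in\mathsf K}\int_0^T|\beta(t,X^x_t)|^2dt<r\}$. By (2.9) and (7.1),
$$\mathbb P\big(\Omega_r,\ J_n(x)>2^{-n/2}\big)\le c\exp(-c'2^{n/2}),\qquad x\in\mathsf K .$$
By (2.7) and Kolmogorov's criterion, $x\mapsto X^x\in L^\wp([0,T])$ is a.s. Hölder continuous on $\mathsf K$, with some exponent $\alpha>0$. Take a net in $\mathsf K$ with mesh $(2C)^{-n/\alpha}$, where $C\ge1$ is the constant in (2.9). The number of its points grows only exponentially in $n$.

By the Borel–Cantelli lemma, a.s. on $\Omega_r$, we have $J_n\le2^{-n/2}$ on this net for all large $n$. Since $\operatorname{Lip}(V_n)\le C^n$, the value of $J_n$ at any point of $\mathsf K$ differs from its value at the nearest net point by at most a random multiple of $2^{-n}$. Thus $\sum_n\sup_{\mathsf K}J_n<\infty$ a.s. So $\sum_nV_n(X^x)$ is continuous in $x$ with values in $L^1([0,T])$. By (7.1), it is a modification of $(V-V_0)(X^x)$.

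*The flow.* Insert the continuous modification of the data into Cor. 4.5, and do so for every starting time $s$. This defines maps $\Pi_{s,t}$ that are continuous in $(t,x,\psi)$. They are $\mathfrak F_{s,t}$-measurable, because the data are.

Random initial data may be substituted into $\Pi_{s,t}$. For countably valued data this follows from locality, and in general from Lem. 7.1. In case (4), that lemma holds up to $\mathcal T$, by (2.8) and the continuity of the coefficients. Uniqueness now gives $\Pi_{r,t}=\Pi_{s,t}\circ\Pi_{r,s}$ a.s. on a countable dense set of arguments. By continuity it holds for all arguments. In case (4), the Markov and Feller properties at $\mathcal T$ follow from the flow, since $\mathfrak F_{s,t}$ is independent of $\mathfrak F_s$. $\square$

*Proof of the last assertion of Thm. 1.4.* Let $\nu\ge3$ and
$$V=-\sum_n2^{-n}r_n^{-2}1_{\{0<|x|\le r_n\}} .$$
The $n$-th term is bounded and has Kato norm at most $c2^{-n}$. So $V$ is in the Kato class, for any choice of $r_n\in(0,1)$.

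Take disjoint subintervals of $[0,1]$ of length $4^nr_n^2$. On each of them, independently, $B$ oscillates by at most $r_n/2$ with a positive probability. By scaling, this probability does not depend on $r_n$. Choose $r_n$ so small that this happens on at least one interval with probability at least $1-2^{-n}$.

Then a.s., for all large $n$, we have $\int_0^1|V(x+B_t)|dt\ge2^n$ for all $x$ in some ball of radius $r_n/2$. These balls lie in a random compact set. Now let $G,q,F$ vanish, and let $\psi$ be a unit vector with no bosons. Then
$$\|\mathbb W_{0,1}\psi\|=\exp\int_0^1|V(x+B_t)|dt .$$
By Fubini's theorem, a continuous modification would a.s. agree with this expression for a.e. $x$. It would also be bounded on compact sets, a contradiction. $\square$

## Appendix A. Examples

**A.1 Non-relativistic QED.** Let $\mathcal M=\mathbb R^3\times\{1,2\}$, $\omega=|k|$ and $q=0$. With transversal polarization vectors $\varepsilon(k,j)$, let
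$$G_x(k,j)=|k|^{-1/2}(1+|k|)^{-a}e^{-ik\cdot x}\varepsilon(k,j).$$
With spin, $F=-\frac i2k\times G$; without spin, $F=0$. The total Hamiltonian corresponds to $m=0$. The fiber Hamiltonian corresponds to $m=k$ and the constant coefficients $G_0,F_0$. For Brownian motion or a Brownian bridge, the hypotheses become the following conditions on the decay exponent.

| Model | [GMM] | Thm. 1.2 | Thm. 1.1 |
|---|---|---|---|
| total, no spin | $a>3$ | $a>3/2$ | $a>1$ |
| total, spin | $a>3$ | $a>2$ | $a>3/2$ |
| fiber, no spin | $a>3$ | $a>5/2$ | $a>1$ |
| fiber, spin | $a>4$ | $a>5/2$ | $a>3/2$ |

The first three entries for Thm. 1.2 are sharp. For the first and third rows this follows from Prop. 6.2. In the second row, $F_x\notin\mathfrak h$ if $a\le2$.

**A.2 Brownian bridges.** The drift of a bridge ending in $y$ is $(y-X_t)/u$, where $u=\mathcal T-t$. By Lévy's modulus of continuity it is bounded by a random multiple of $(u^{-1}\ln(e+1/u))^{1/2}$. This function decreases in $u$. So its integral over any interval of length $h$ is at most its integral over $[0,h]$, and (1.5) follows.

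**A.3 Coulomb potentials.** On $\mathbb R^3$, put $V_0=\min(|x|^{-1},1)$ and
$$V_n=\min(|x|^{-1},2^n)-\min(|x|^{-1},2^{n-1}).$$
Then $\operatorname{Lip}(V_n)\le4^n$ and $0\le V_n\le|x|^{-1}1_{\{|x|\le2^{1-n}\}}$. Hence $\|V_n\|_{K,1}\le c2^{-n}$. Such bounds survive composition with the maps $x\mapsto x_i-x_j$ and $x\mapsto x_i-R$ on $\mathbb R^{3N}$. So (2.9) holds for all atomic and molecular Coulomb potentials.

## References

[AS] M. Aizenman, B. Simon, Brownian motion and Harnack inequality for Schrödinger operators, Comm. Pure Appl. Math. 35 (1982).

[BHL] K. Broderix, D. Hundertmark, H. Leschke, Continuity properties of Schrödinger semigroups with magnetic fields, Rev. Math. Phys. 12 (2000).

[De] J. Dereziński, Van Hove Hamiltonians – exactly solvable models of the infrared and ultraviolet problem, Ann. Henri Poincaré 4 (2003).

[Do] H. Doss, Liens entre équations différentielles stochastiques et ordinaires, Ann. Inst. H. Poincaré B 13 (1977).

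[DZ] G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.

[FH] D. M. Fröhlich, B. Hinrichs, A Feynman–Kac formula for the subcritical ultraviolet-renormalized spin boson model, arXiv:2605.11725.

[GHL] M. Gubinelli, F. Hiroshima, J. Lőrinczi, Ultraviolet renormalization of the Nelson Hamiltonian through functional integration, J. Funct. Anal. 267 (2014).

[GMM] B. Güneysu, O. Matte, J. S. Møller, Stochastic differential equations for models of non-relativistic matter interacting with quantized radiation fields, Probab. Theory Related Fields 167 (2017), 817–915. Statements are quoted from arXiv:1402.2242.

[HM] B. Hinrichs, O. Matte, Feynman–Kac formulas for semigroups generated by multi-polaron Hamiltonians in magnetic fields and on general domains, arXiv:2403.12147.

[IMMTZ] I. Iscoe, M. B. Marcus, D. McDonald, M. Talagrand, J. Zinn, Continuity of $l^2$-valued Ornstein–Uhlenbeck processes, Ann. Probab. 18 (1990), 68–84.

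[M1] O. Matte, Continuity properties of the semi-group and its integral kernel in non-relativistic QED, arXiv:1512.04494.

[M2] O. Matte, Feynman–Kac formulas for Dirichlet–Pauli–Fierz operators with singular coefficients, arXiv:1906.07616.

[MM] O. Matte, J. S. Møller, Feynman–Kac formulas for the ultra-violet renormalized Nelson model, arXiv:1701.02600.

[Pa] K. R. Parthasarathy, *An Introduction to Quantum Stochastic Calculus*, Birkhäuser, 1992.

[Pi] I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, Ann. Probab. 22 (1994).

[Su] H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, Ann. Probab. 6 (1978).

[SV] D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
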